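# Optimal Project Disclosure in Teams: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm discloses a project state to two workers, who then exchange unverifiable reports and choose their own actions. Sinchaisri and Wang (2026) characterize the best disclosure policy when the workers and the firm agree on the direction of adjustment. The firm either reveals the state or pools an interval around the threshold at which preference reports lose credibility. We give a short proof of this characterization from the primitive loss functions. The workers' first-order conditions reduce the firm's loss to one square per worker. One sign comparison bounds the value of every reporting strategy at every coordination weight. One conditional inequality then bounds the value of every signal policy, with no convex envelope to construct. The same inequality identifies the optimal pool when the unconstrained interval does not fit inside the support.

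## 1. Introduction

A forecast shared with a team changes what its members are willing to tell one another. Consider two plant managers who must keep their output plans close. One prefers a milder response to demand than headquarters does. After a modest forecast, this manager is willing to admit it. After a strong forecast, the manager would rather overstate the preference and pull the other plant along. Headquarters can keep the admission credible by making the forecast less precise.

Sinchaisri and Wang (2026) model this tradeoff for a firm that communicates through an AI assistant. Their main result, Proposition 2, gives the optimal disclosure policy on an aligned support. It rests on their Proposition 1, which identifies the firm-preferred reporting equilibrium after each signal. We prove both results in full and keep their numbering. No result of that paper, and no theorem on persuasion, is assumed.

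The proof is simpler at three points.

1. **Firm loss.** The original proof computes the second moments of the actions, their cross moment, and their moments with the firm's targets (its Appendix A.3). We eliminate the coordination term with the first-order conditions, which leaves one square to expand.

2. **Reports.** The original proof bounds the value of a reporting strategy by one argument under weak coordination and by another under strong coordination (its Appendix B.2). We use one inequality for both. It holds because two random variables have the same sign.

3. **Signals.** The original proof replaces part of a discontinuous value function by a chord. It checks that the chord meets the function at the threshold, dominates both branches, and joins them convexly, and it then applies Jensen's inequality (its Appendix A.5). We replace this construction by the single chain of inequalities (14).

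The last step also adds a case to the characterization. If the unconstrained pool does not fit inside the support, the firm should use the widest centered pool that does.

### 1.1. Related literature

The model combines cheap talk (Crawford and Sobel 1982) with committed disclosure (Kamenica and Gentzkow 2011). Kishishita and Tsujita (2026) and Jain and Roy (2026) study the design of public information for strategic communication in other models. Linear actions and residual-variance formulas for coordinating managers appear in Alonso et al. (2008) and Rantakari (2008).

The closest work is Sinchaisri and Wang (2026), which contains the only earlier proof we know. The model, Lemma 1, and Propositions 1 and 2 are theirs, and Lemma 2 rearranges their loss formula. We retain their argument that, above the reporting threshold, both types choose the most extreme available report. Lemma 3 develops their observation, made for strong coordination, that additionally revealing the local condition cannot hurt the firm.

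Multiplying a first-order condition by the action is a standard source of moment restrictions in quadratic games (Bergemann and Morris 2013, Miyashita and Ui 2024; see also Smolin and Yamashita 2026). Sinchaisri and Wang obtain the zero-bias case of our identity (12) for a different purpose in their Appendix A.11.

Lemma 4 is a weak-duality bound in the tradition of Kolotilin (2018) and Dworczak and Martini (2019). For an interior pool it has the same value as the original convex bound. The difference lies in its derivation, which requires no convexity check.

## 2. Model

### 2.1. Workers and losses

Worker $i\in\{1,2\}$ has coworker $j$. The worker privately knows a type $T_i\in\{-1,1\}$, with $\Pr(T_i=1)=q_i\in[0,1]$, and a local condition $X_i$, uniform on $\{-1,1\}$. The project state $\theta$ is uniform on $[\theta_L,\theta_H]$, where $\theta_L<\theta_H$. These five variables are independent.

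For constants $h,\beta>0$, the firm's target, the worker's bias, and the worker's target are
$$
H_i=h\theta X_i,\qquad B_i=\beta T_iX_i,\qquad D_i=H_i+B_i .
$$
The support is *aligned*, meaning that $h\theta_L\ge\beta$. Given actions $a_1,a_2\in\mathbb R$ and a coordination weight $\gamma\in(0,1)$, worker $i$ and the firm lose
$$
\ell_i=(1-\gamma)(a_i-D_i)^2+\gamma(a_i-a_j)^2,\qquad
L_O=\frac{1-\gamma}{2}\sum_i(a_i-H_i)^2+\gamma(a_1-a_2)^2 .
$$

### 2.2. Disclosure, reports, and timing

The firm commits to a policy $\sigma$ that draws a public signal $s$ from $\theta$, possibly at random. Write $\mu=\mathbb E[\theta\mid s]$. The workers see $s$ and simultaneously send reports $r_i\in\{1,2,3,4\}$. They then see both reports and act simultaneously.

In equilibrium, reports and actions are sequentially optimal, and beliefs follow Bayes' rule at every report that is used. The firm minimizes expected loss, and its preferred equilibrium is played after each signal.

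Our lower bounds allow mixed reports and involve only deviations to used reports. They are attained by two pure rules. *Factual reporting* reveals $X_i$ alone, and *full reporting* reveals $(T_i,X_i)$. The two coincide when the type is known. Under either rule, each unused report is interpreted as a fixed used one, so it creates no further deviation.

## 3. Actions, reports, and firm loss

Fix a signal and a pair of reporting strategies, and define
$$
\kappa=\frac{\gamma}{1+\gamma},\qquad m=h\mu,\qquad d_i=(m+\beta T_i)X_i,\qquad z_i=\mathbb E[d_i\mid s,r_i].
$$
Thus $d_i$ is the worker's expected target, and $z_i$ is the *prediction* that the report induces. Note that $\gamma(1-\kappa)=\kappa$. Alignment gives $m\ge\beta$, so
$$
0\le X_id_i\le 2m. \tag{1}
$$

### 3.1. Worker behavior

**Lemma 1 (Actions and reporting incentives).** *The unique equilibrium actions are*
$$
a_i=(1-\gamma)d_i+\gamma\kappa z_i+\kappa z_j. \tag{2}
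$$
*A report is optimal for worker $i$ if and only if its prediction $z$ minimizes $|d_i-\kappa z|$ among the available predictions.*

The reporting condition does not involve the coworker's strategy, so each worker's reporting equilibrium can be chosen separately. All proofs appear in Appendix A.

### 3.2. The cost of imperfect information

Define
$$
A_\gamma=\frac{(1-\gamma)(1+\gamma^2)}{(1+\gamma)^2},\qquad
b_\gamma=\frac{1-\gamma}{2}\,\kappa^2(1-2\gamma-\gamma^2),\qquad
c_\gamma=(1-\gamma)\gamma\kappa .
$$
The constants $A_\gamma$ and $c_\gamma$ are positive, and $b_\gamma$ has the sign of $\sqrt2-1-\gamma$.

**Lemma 2 (Firm loss).** *Under the actions (2), $\mathbb E[L_O\mid s]=\Lambda(s)+R_1+R_2$, where*
$$
R_i=\mathbb E[g_i(d_i-z_i)\mid s],\qquad g_i=c_\gamma mX_i+b_\gamma d_i. \tag{3}
$$
*The term $\Lambda(s)$ does not depend on the reporting strategies, and*
$$
\mathbb E[\Lambda(s)]=C+A_\gamma h^2\,\mathbb E[(\theta-\mu)^2] \tag{4}
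$$
*for a constant $C$ that does not depend on $\sigma$.*

Equation (4) gives the cost of an imprecise forecast. The term $R_i$ is the cost of worker $i$'s reporting rule relative to full reporting. It can be negative.

## 4. Disclosure and communication on an aligned support

### 4.1. The firm's preferred reports

Let $V_i=\beta^2\operatorname{Var}(T_i)=4\beta^2q_i(1-q_i)$, and let
$$
U_i=\mathbb E[\operatorname{Var}(d_i\mid s,z_i,X_i)\mid s].
$$
Both measure uncertainty about the worker's preference once the local condition is known. The first does so before the prediction is observed, and the second afterward.

**Lemma 3 (A bound for all reporting strategies).** *Every reporting strategy, whether or not it is incentive compatible, satisfies*
$$
R_i\ge b_\gamma U_i,\qquad 0\le U_i\le V_i. \tag{5}
$$
*If $z_i$ is a function of $X_i$, then $U_i=V_i$.*

Full and factual reporting attain this bound at $U_i=0$ and $U_i=V_i$, respectively. The sign of $b_\gamma$ determines which endpoint the firm wants. Incentives restrict its choice through the threshold
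$$
\mu_c=\frac{(1+\gamma)\beta}{h},\qquad\text{for which}\qquad \mu\le\mu_c\iff m-\beta\le\kappa m. \tag{6}
$$

**Proposition 1 (Firm-preferred reporting; Sinchaisri and Wang 2026).** *Factual reporting is an equilibrium after every signal. For a worker of uncertain type, full reporting is an equilibrium exactly when $\mu\le\mu_c$. Moving worker $i$ from factual to full reporting changes the firm's conditional loss by $-b_\gamma V_i$.*

*Among all reporting equilibria, full reporting minimizes the firm's loss if $\gamma<\sqrt2-1$ and $\mu\le\mu_c$. Factual reporting minimizes it in every other case.*

### 4.2. The optimal signal

Define
$$
w=\frac{\beta}{h}\sqrt{\frac{2\max\{b_\gamma,0\}}{A_\gamma}\sum_iq_i(1-q_i)} . \tag{7}
$$
By Proposition 1, the smallest equilibrium value of $R_1+R_2$ is
$$
\min\{b_\gamma,0\}(V_1+V_2)+2A_\gamma h^2w^2\,\mathbf 1\{\mu>\mu_c\}.
$$
By Lemma 2, the firm's expected loss is therefore a constant plus $A_\gamma h^2K(\sigma)$, where
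$$
K(\sigma)=\mathbb E\big[(\theta-\mu)^2+2w^2\,\mathbf 1\{\mu>\mu_c\}\big]. \tag{8}
$$
The firm pays for squared forecast error, and it pays a fixed charge whenever the forecast exceeds the threshold. Write $t=\theta-\mu_c$ and $u^+=\max\{u,0\}$.

**Lemma 4 (A bound for all signal policies).** *For every policy $\sigma$ and every real number $\lambda$,*
$$
K(\sigma)\ge\mathbb E\big[\min\{t(t+\lambda)^+,\,2w^2\}\big]. \tag{9}
$$

When $[\mu_c-x,\mu_c+x]$ lies in the support, let $\sigma_x$ pool that interval and reveal every other state. Write $\sigma_0$ for full disclosure.

**Proposition 2 (Optimal disclosure; Sinchaisri and Wang 2026).** *Optimality below is among all public signal policies, including randomized policies and policies with disconnected pools. If both types are known, full disclosure with factual reporting is optimal. If some type is uncertain, the following hold.*

- ***Strong coordination.*** *If $\gamma\ge\sqrt2-1$, full disclosure is optimal, and factual reporting is firm-preferred after every signal. At $\gamma=\sqrt2-1$, full reporting is equally good whenever it is an equilibrium.*

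- ***Weak coordination, threshold not interior.*** *If $\gamma<\sqrt2-1$ and $\mu_c\notin(\theta_L,\theta_H)$, full disclosure is optimal. The preferred reports are full when $\theta\le\mu_c$ and factual when $\theta>\mu_c$. They are thus always full if $\mu_c\ge\theta_H$, and almost surely factual if $\mu_c\le\theta_L$.*

- ***Weak coordination, interior threshold.*** *If $\gamma<\sqrt2-1$ and $\theta_L<\mu_c<\theta_H$, then $\sigma_x$ is strictly better than full disclosure for all small $x>0$. If $[\mu_c-w,\mu_c+w]\subseteq[\theta_L,\theta_H]$, then $\sigma_w$ is optimal. The preferred reports are full in and below the pool, and factual above it. Relative to full disclosure, $\sigma_w$ lowers expected firm loss by*
$$
\frac{8b_\gamma\beta^2w}{3(\theta_H-\theta_L)}\sum_iq_i(1-q_i)>0. \tag{10}
$$

The pooling result follows by setting $\lambda=w$ in (9), because the right side is then exactly $K(\sigma_w)$.

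### 4.3. When the pool reaches the boundary

Other values of $\lambda$ settle the case that Proposition 2 leaves open.

**Corollary 1 (Boundary pools).** *Suppose that $w>0$ and $\theta_L<\mu_c<\theta_H$. Then $\sigma_x$ is optimal among all public signal policies for*
$$
x=\min\{w,\ \mu_c-\theta_L,\ \theta_H-\mu_c\}.
$$

A nearby endpoint therefore narrows the pool without moving its center.

## 5. Conclusion

On an aligned support, the disclosure problem reduces to two inequalities. Inequality (5) shows that the firm needs only factual and full reports, and inequality (9) shows that it needs at most one pool. Together they give an optimal policy for every aligned uniform prior.

Alignment enters through the sign restriction (1). Lemma 4 uses neither alignment nor uniformity, and uniformity serves only to locate the pool and evaluate its gain. We have not revisited the results of Sinchaisri and Wang on worker welfare, opposing targets, endogenous forwarding, delayed disclosure, or repeated collaboration.

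## Appendix A. Proofs

In Sections A.1–A.3, expectations are conditional on $s$ unless stated otherwise. Given $s$, the state $\theta$ and the two triples $(T_i,X_i,r_i)$ are independent. Because $X_i$ is a fair sign independent of $T_i$, we have $\mathbb E[z_i]=\mathbb E[d_i]=0$.

### A.1. Worker behavior

**Proof of Lemma 1.** Let $\mathbb E_i$ condition on what worker $i$ knows when acting. The worker's loss is strictly convex in $a_i$, with first-order condition
$$
\mathbb E_i[(1-\gamma)(a_i-D_i)+\gamma(a_i-a_j)]=0. \tag{11}
$$
By independence, this says $a_i=(1-\gamma)d_i+\gamma\bar a_j$, where $\bar a_j=\mathbb E[a_j\mid r_1,r_2]$. Averaging given the reports yields $\bar a_i=(1-\gamma)z_i+\gamma\bar a_j$ for both workers. The unique solution is $\bar a_j=\kappa z_i+(1-\kappa)z_j$, which gives (2).

Suppose that worker $i$ induces the prediction $z$ and then acts optimally. Given the worker's private state and $r_j$, the expected loss is
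$$
\gamma(1-\gamma)\{d_i-\kappa z-(1-\kappa)z_j\}^2+(1-\gamma)\operatorname{Var}_i(D_i)+\gamma\operatorname{Var}_i(a_j).
$$
Neither variance depends on the report, since the report only shifts $a_j$ by $\kappa z$. Because $\mathbb E[z_j]=0$, averaging over $r_j$ leaves $\gamma(1-\gamma)(d_i-\kappa z)^2$ plus terms that do not depend on the report. ∎

### A.2. Firm loss

**Proof of Lemma 2.** Multiply (11) by $a_i$, take expectations, and add over the workers:
$$
\gamma\,\mathbb E[(a_1-a_2)^2]=(1-\gamma)\sum_i\mathbb E[a_i(D_i-a_i)].
$$
Substituting this into $L_O$ and using $D_i=H_i+B_i$ gives
$$
\mathbb E[L_O]=\frac{1-\gamma}{2}\sum_i\mathbb E\big[H_i^2+B_i^2-(a_i-B_i)^2\big]. \tag{12}
$$

Put $e_i=d_i-z_i$. Since $e_i$ is orthogonal to $z_i$, we have $\mathbb E[d_ie_i]=\mathbb E[e_i^2]=\mathbb E[d_i^2]-\mathbb E[z_i^2]$. By (2),
$$
a_i-B_i=(mX_i-\kappa d_i)-\gamma\kappa e_i+\kappa z_j .
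$$
The last term has mean zero and is independent of the others. Hence
$$
\sum_i\mathbb E[(a_i-B_i)^2]
=\sum_i\mathbb E\big[(mX_i-\kappa d_i)^2+\kappa^2d_i^2
-2\gamma\kappa mX_ie_i-\kappa^2(1-2\gamma-\gamma^2)d_ie_i\big]. \tag{13}
$$
After substitution into (12), the two terms containing $e_i$ give $R_i$.

The remaining terms do not involve the reports, and they define $\Lambda(s)$. Their sum is $(1-\gamma)h^2\mathbb E[\theta^2\mid s]$ plus a fixed quadratic polynomial in $m$, whose leading coefficient is
$$
-(1-\gamma)\{(1-\kappa)^2+\kappa^2\}=-A_\gamma .
$$
Now average over signals. The identities $\mathbb E[\mu]=\mathbb E[\theta]$ and $\mathbb E[\mu^2]=\mathbb E[\theta^2]-\mathbb E[(\theta-\mu)^2]$ give (4). ∎

### A.3. Preferred reports

We omit the worker's index.

**Proof of Lemma 3.** Let $y=\mathbb E[d\mid z,X]$, so that $U=\mathbb E[(d-y)^2]$. Then $0\le U\le\mathbb E[\operatorname{Var}(d\mid X)]=V$, and $U=V$ if $z$ is a function of $X$. Since $d-y$ is orthogonal to both $X$ and $y$,
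$$
R=\mathbb E[g(d-y)]+\mathbb E[g(y-z)]=b_\gamma U+\mathbb E[g(y-z)].
$$
It suffices to show that $Xg\ge0$ and $X(y-z)\ge0$.

By (1), $Xg$ lies between $c_\gamma m$ and $(c_\gamma+2b_\gamma)m$. Both are positive, because $c_\gamma+2b_\gamma=(1-\gamma)^2\kappa^2(2+\gamma)$.

Given $z$, the variable $y$ takes at most two values. By (1), its value at $X=1$ is nonnegative and its value at $X=-1$ is nonpositive. Its conditional mean is $\mathbb E[d\mid z]=z$, which lies between these values, or equals $y$ if only one occurs. Hence $X(y-z)\ge0$. ∎

**Proof of Proposition 1.**

*The two rules.* Under either rule, the set of predictions is symmetric about zero. By Lemma 1 and (1), a prediction with the sign opposite to $X$ is no better than its mirror image. Factual reporting is therefore an equilibrium.

Under full reporting with an uncertain type, take $X=1$ by symmetry. The worker chooses between the points $\kappa(m-\beta)$ and $\kappa(m+\beta)$, whose midpoint is $\kappa m$. The high type's target $m+\beta$ lies above this midpoint, so that type is truthful. The low type is willing to be truthful exactly when $m-\beta\le\kappa m$, which by (6) means $\mu\le\mu_c$.

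Full reporting has $d-z=0$, so $R=0$. Factual reporting has $d-z=\beta(T-\mathbb E[T])X$, so $R=b_\gamma V$.

*Optimality.* If $b_\gamma\le0$, then (5) gives $R\ge b_\gamma V$, and factual reporting is optimal. If $b_\gamma>0$ and $\mu\le\mu_c$, it gives $R\ge0$, and full reporting is optimal.

Finally, suppose that $\mu>\mu_c$, and take any equilibrium. Let $\bar z\le m+\beta$ be the largest prediction that occurs. Since $\kappa<1$, a worker with target $m+\beta$ induces only $\bar z$. Any smaller prediction $z'$ that occurs is thus an average of the other three targets, so $z'\le m-\beta$. By (6),
$$
\frac{\kappa z'+\kappa\bar z}{2}\le\kappa m<m-\beta .
$$
A worker with target $m-\beta$ therefore also induces only $\bar z$. Symmetrically, every worker with $X=-1$ induces the smallest prediction. So $z$ is a function of $X$, and Lemma 3 gives $R\ge b_\gamma V$. Factual reporting is again optimal. ∎

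### A.4. Optimal disclosure

**Proof of Lemma 4.** The function $\psi(\theta)=(\theta-\mu_c+\lambda)^+$ is nonnegative and 1-Lipschitz. After a signal with $\mu\le\mu_c$,
$$
\mathbb E[(\theta-\mu_c)\psi(\theta)\mid s]
\le\mathbb E[(\theta-\mu)\psi(\theta)\mid s]
=\mathbb E[(\theta-\mu)\{\psi(\theta)-\psi(\mu)\}\mid s]
\le\mathbb E[(\theta-\mu)^2\mid s]. \tag{14}
$$
After any other signal, the cost in (8) is at least $2w^2$. In both cases, the conditional cost is at least $\mathbb E[\min\{t\psi(\theta),2w^2\}\mid s]$. Averaging over $s$ gives (9). ∎

**Proof of Proposition 2.** The statements about reports follow from Proposition 1, so it remains to minimize (8).

*Full disclosure.* If both types are known or $\gamma\ge\sqrt2-1$, then $w=0$. If $\mu_c\ge\theta_H$, every policy has $\mu\le\mu_c$. If $\mu_c\le\theta_L$, then $\theta>\mu_c$ almost surely, so every policy has $\mu>\mu_c$ almost surely. In each case the expected fixed charge is the same for all policies, and full disclosure removes the forecast error.

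*Pooling.* In the remaining case, $w>0$ and $\mu_c$ is interior. Uniformity gives $\mathbb E[t\,\mathbf 1\{|t|\le x\}]=0$, so the pool of $\sigma_x$ has mean $\mu_c$. For every $\lambda$, therefore,
$$
K(\sigma_x)=\mathbb E\big[t(t+\lambda)\,\mathbf 1\{|t|\le x\}+2w^2\,\mathbf 1\{t>x\}\big]. \tag{15}
$$
At $x=\lambda=w$, the integrand equals $\min\{t(t+w)^+,2w^2\}$. Thus $\sigma_w$ attains (9) and is optimal whenever its pool fits inside the support.

Taking $\lambda=0$ in (15) gives
$$
K(\sigma_0)-K(\sigma_x)=\frac{2w^2x-\tfrac23x^3}{\theta_H-\theta_L},
$$
which is positive for small $x>0$. Setting $x=w$, multiplying by $A_\gamma h^2$, and using (7) gives (10). ∎

**Proof of Corollary 1.** Proposition 2 covers $x=w$. In the other two cases, we choose $\lambda$ so that the integrands in (9) and (15) agree on the support.

If $x=\theta_H-\mu_c$, take $\lambda=x$. No state has $t>x$, and both integrands vanish for $t<-x$. For $|t|\le x$, they agree because $t(t+x)\le2x^2\le2w^2$.

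If $x=\mu_c-\theta_L$, take $\lambda=2w^2/x-x\ge x$. Every state has $t\ge-x\ge-\lambda$. On this range, $t(t+\lambda)$ is nonpositive for $t\le0$, increases for $t\ge0$, and reaches $2w^2$ at $t=x$. The integrands again agree. ∎
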